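# A short proof of the Hamilton–Jacobi limit for kinetic reaction–transport equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouin proved that the WKB phase of a kinetic reaction–transport equation with bounded velocities converges to the viscosity solution of a Hamilton–Jacobi equation. We give a short, self-contained proof. For each fixed $\varepsilon$, two explicit transforms of the phase are a subsolution and a supersolution of the limit equation. Up to a small error, the subsolution lies above the phase and the supersolution lies below it, so the comparison principle forces convergence. No derivative estimates, compactness of the phases or half-relaxed limits are needed. Two of Bouin's structural hypotheses become unnecessary, and smooth eigenfunctions give the rate $O(\sqrt\varepsilon)$.

## 1. The theorem

We use the setting of Bouin [2]. Let $M$ be a probability density on $V\subset\mathbb R^n$ and let $r\ge0$. Let $Lf=Pf-\Sigma(v)f$ be a linear operator in the velocity variable with $LM=0$. In the hyperbolic scaling, the kinetic equation is
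$$
\varepsilon(\partial_tf+v\cdot\nabla_xf)=Lf+r\rho\,(M-f),\qquad \rho=\int_Vf\,dv .
$$
The phase $\varphi^\varepsilon$, defined by $f=Me^{-\varphi^\varepsilon/\varepsilon}$, solves
$$
\partial_t\varphi^\varepsilon+v\cdot\nabla_x\varphi^\varepsilon=-\frac{Lf}{f}-r\,\frac{\rho}{f}\,(M-f),
\qquad \varphi^\varepsilon(0,x,v)=\varphi_0(x). \tag{1}
$$
As in [2], $0\le\varphi_0\in C_b^1(\mathbb R^n)$, and a solution $\varphi^\varepsilon\in C^1_b([0,\infty)\times\mathbb R^n\times V)$ is given for each $\varepsilon\in(0,1]$. We use only that each $\varphi^\varepsilon$ is bounded, continuous, and differentiable in $(t,x)$. No uniformity in $\varepsilon$ is assumed.

Put $\mathcal LF=LF+r\big(M\int_VF-F\big)$. Three of the hypotheses of [2] are the following.

* **(H0)** $V$ is bounded. We write $b=\sup_V|v|$.
* **(H1)** If $Q\ge0$ and $u$ attains its maximum at $v_0\in V$, then $P(Qu)(v_0)\le P(Q)(v_0)\,u(v_0)$.
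* **(H4)** For each $p\in\mathbb R^n$ there is a unique number $H(p)$ for which $\mathcal LQ_p+(v\cdot p)Q_p=H(p)Q_p$ has a positive solution with $\int_VQ_p=1$. Both $H$ and $Q_p$ are smooth in $p$.

The other two are (H2), a maximum principle for the equation differentiated in $v$, and (H3), a coercivity condition in $v$. We do not use them.

**Conventions.** Like [2], we work pointwise in $v$. Thus $V$ is closed, $M>0$, any boundary conditions are part of the domain of $L$, and $Q_p/M$ is continuous on $V$. These conventions are partly tacit in [2]. There too, (1) divides by $M$. Moreover, [2, §3.2] applies (H1) at an extremum over $V$ of $\varphi^\varepsilon+\varepsilon\ln(Q_p/M)$, and uses that the second term tends to zero uniformly.

Call a function $F$ in the domain of $L$ *admissible* if $F/M$ is continuous and positive. The functions $M$, $Q_p$ and $f(t,x,\cdot)$ are admissible. We need only the following weakening of (H4).

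* **(H4′)** There is a function $H:\mathbb R^n\to\mathbb R$ such that, for all $p\in\mathbb R^n$ and $\delta>0$, some admissible $Q$ satisfies
$$
\int_VQ\,dv=1,\qquad \big|\mathcal LQ+(v\cdot p-H(p))\,Q\big|\le\delta Q\quad\text{on }V. \tag{2}
$$

The limit problem is
$$
\begin{cases}
\partial_tu+H(\nabla u)=0&\text{if }r=0,\\
\min\{\partial_tu+H(\nabla u)+r,\ u\}=0&\text{if }r>0,
\end{cases}
\qquad u(0,\cdot)=\varphi_0. \tag{HJ}
$$
We recall the viscosity definitions. Let $u$ be continuous on $[0,\infty)\times\mathbb R^n$, and let $\psi$ range over $C^1$ functions.

* $u$ is a *subsolution* if $u(0,\cdot)\le\varphi_0$ and $\partial_t\psi+H(\nabla\psi)+r\le0$ at every local maximum of $u-\psi$ with $t>0$. When $r>0$, the latter is required only where $u>0$.
* $u$ is a *supersolution* if $u(0,\cdot)\ge\varphi_0$ and $\partial_t\psi+H(\nabla\psi)+r\ge0$ at every local minimum of $u-\psi$ with $t>0$. When $r>0$, we also require $u\ge0$.

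A viscosity solution is both.

> **Theorem.** Assume (H0), (H1), and (H4) or just (H4′). Then (HJ) has a unique viscosity solution $\varphi^0(t,x)$, and $\varphi^\varepsilon\to\varphi^0$ uniformly on $[0,T]\times\mathbb R^n\times V$ for every $T$.
>
> If (H4) holds and $\nabla_p\ln Q_p(v)$ is bounded on bounded subsets of $\mathbb R^n\times V$, then there is a constant $C$ such that, for all $t,x,v,\varepsilon$,
> $$|\varphi^\varepsilon(t,x,v)-\varphi^0(t,x)|\le C(1+t)\sqrt\varepsilon .$$

This contains both parts of the main theorem of [2] (Theorem 4 there), which gives locally uniform convergence under (H0)–(H4) for symmetric $V$ and $M$.

## 2. Earlier proofs and what is new

The method goes back to Evans and Souganidis [12] for reaction–diffusion equations. Bouin and Calvez [4] introduced the kinetic version for the BGK operator $Lf=M\rho-f$ with $r=0$. Caillerie [6] treated that case when the eigenfunction is a singular measure.

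For general $L$, the only earlier proof I know is Bouin's [2]. It proves four uniform estimates, on $\varphi^\varepsilon$, $\partial_t\varphi^\varepsilon$, $\nabla_x\varphi^\varepsilon$ and $\nabla_v\varphi^\varepsilon$, the last by (H2). It extracts a limit and shows by (H3) that the limit does not depend on $v$. It then identifies the equation with Evans's perturbed test functions [11] and checks the initial condition. The Lipschitz continuity of $H$, used for uniqueness, comes from the adjoint eigenvalue problem.

The simplest later argument I know is that of Bouin and Caillerie [3]; see also [7]. It is restricted to the BGK operator, but it allows singular eigenfunctions and $v$-dependent initial data. (Such data are not considered in [2, Theorem 4] or here.) It replaces the derivative estimates by half-relaxed limits. It still needs a uniform bound on the phases and perturbed test functions along sequences of extremum points. To control $\rho$, it also needs a separate proof that the upper limit is independent of $v$, and that proof uses the BGK form of $L$.

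The proof below replaces these steps by two observations.

1. Where $f$ touches a multiple of $Q$, the terms $Lf/f$ and $\rho/f$ in (1) compare with the corresponding terms for $Q$ in the same direction. So the limit of $\rho$ never has to be found.
2. If the corrector is placed inside a sup- or inf-convolution, one gets sub- and supersolutions of (HJ) at fixed $\varepsilon$. Convergence, independence of $v$ and the rate then follow from a single inequality, (7) below.

Besides the proof, the new points are the removal of (H2), (H3) and symmetry, the weakening of (H4) to (H4′), the uniformity in $x$, and the rate.

The ingredients have precedents. Sup- and inf-convolutions are classical [14]. Evaluating a corrector at the gradient of a penalization is an idea of Capuzzo-Dolcetta and Ishii [8]. Qian, Sprekeler, Tran and Yu [15] combined it with uniform Lipschitz bounds to get the rate $\sqrt\varepsilon$ in viscous periodic homogenization. The monotonicity of the reaction term in $\rho$ underlies the kinetic comparison principle of [5], and relying on monotonicity instead of regularity is in the spirit of [1].

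No result of these papers is used. The proof needs only the textbook comparison and stability properties of (HJ), and both are proved in the Appendix.

## 3. Proof of the theorem

Write $\langle x\rangle=\sqrt{1+|x|^2}$. We use (H1) in one form only. If $F,G$ are admissible and $F/G$ is maximal at $v$, then
$$
\frac{LF}{F}\le\frac{LG}{G}\qquad\text{and}\qquad\frac{\int_VF}{F}\le\frac{\int_VG}{G}\qquad\text{at }v. \tag{3}
$$
The first inequality is (H1) with $Q=G$ and $u=F/G$. The second follows by integrating $F\le\frac{F(v)}{G(v)}G$. Together they give $\mathcal LF/F\le\mathcal LG/G$ at $v$.

### Step 1. The Hamiltonian and the corrector

Let $Q,Q'$ satisfy (2) for $p,p'$ respectively. At a maximum point $v$ of $Q/Q'$, (3) gives
$$
H(p)-v\cdot p-\delta\le H(p')-v\cdot p'+\delta .
$$
Since $\delta$ is arbitrary and $p,p'$ may be exchanged,
$$
|H(p)-H(p')|\le b\,|p-p'|. \tag{4}
$$

Let $K=\max(1,\|\nabla\varphi_0\|_\infty)$ and $B=\{|p|\le K\}$, and fix $\delta>0$. Take a finite smooth partition of unity $(\chi_i)$ on $B$, with $\chi_i\ge0$ supported in a ball $\{2b|p-p_i|\le\delta/2\}$. Let $Q_i$ satisfy (2) for $p_i$ and $\delta/2$. By (4), $Q_i$ satisfies (2) for $p$ and $\delta$ whenever $\chi_i(p)>0$. By linearity,
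$$
Q(p,\cdot)=\sum_i\chi_i(p)\,Q_i
$$
satisfies (2) for every $p\in B$. The corrector $\eta(p,v)=\ln\big(M(v)/Q(p,v)\big)$ is continuous, and smooth in $p$. For some $A=A(\delta)$,
$$
|\eta|\le A,\qquad|\nabla_p\eta|\le A\qquad\text{on }B\times V. \tag{5}
$$

Under the hypothesis of the second part of the theorem, we skip this construction and take $Q(p,\cdot)=Q_p$ and $\delta=0$.

### Step 2. A pointwise inequality

**Lemma 1.**

(a) *We have $\varphi^\varepsilon\ge0$, that is, $f\le M$.*

(b) *Fix $t>0$, $x\in\mathbb R^n$ and $p\in B$, and put $\theta(v)=\varphi^\varepsilon(t,x,v)-\varepsilon\eta(p,v)$. Then*
$$
\pm\Big(\partial_t\varphi^\varepsilon+H(\nabla_x\varphi^\varepsilon)+r-re^{-\theta/\varepsilon}\Big)\le\delta+2b\,|\nabla_x\varphi^\varepsilon-p|,
$$
*with the sign $+$ at every maximum point of $\theta$ on $V$, and the sign $-$ at every minimum point.*

*Proof.* (a) For $\beta>0$, the function $\varphi^\varepsilon+\beta\big(\langle x\rangle+(b+1)t\big)$ attains its minimum. Suppose the minimum is negative. At a minimum point we then have $\varphi^\varepsilon<0$, so $t>0$ and $f>M$. Also $f/M$ is maximal in $v$ there, so $Lf\le0$ by (3). Hence the right side of (1) is nonnegative. But the left side equals $-\beta\big(b+1+v\cdot x/\langle x\rangle\big)<0$. So the minimum is nonnegative, and we let $\beta\to0$.

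(b) Write $Q=Q(p,\cdot)$, so that $Q/f=e^{\theta/\varepsilon}$. At a maximum point of $\theta$, (3) gives $Lf/f\ge LQ/Q$ and $\rho/f\ge1/Q$. Since $M-f\ge0$, (1) and (2) give
$$
\begin{aligned}
\partial_t\varphi^\varepsilon+v\cdot\nabla_x\varphi^\varepsilon
&\le-\frac{LQ}{Q}-r\,\frac{M-f}{Q}
=-\frac{\mathcal LQ}{Q}-r+re^{-\theta/\varepsilon}\\
&\le v\cdot p-H(p)-r+re^{-\theta/\varepsilon}+\delta .
\end{aligned}
$$
Now use $|v|\le b$ and (4). At a minimum point of $\theta$ both inequalities are reversed, with $-\delta$ in place of $\delta$. ∎

### Step 3. A subsolution above and a supersolution below

Let $c(z)=K\sqrt{|z|^2+\varepsilon}$ for $z\in\mathbb R^n$. Then
$$
c(z)\ge K|z|,\qquad c(z)\ge\sqrt\varepsilon,\qquad|\nabla c|<K,\qquad\|D^2c\|\le K/\sqrt\varepsilon .
$$
Define
$$
W^\pm(t,x,z,v)=\varphi^\varepsilon(t,x+z,v)-\varepsilon\,\eta\big(\pm\nabla c(z),v\big)\mp c(z).
$$
With $\sigma=\delta+(2bAK+A+K+r)\sqrt\varepsilon$, put
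$$
\underline u(t,x)=\max_{z,v}W^+-\sigma(1+t),\qquad
\overline u(t,x)=\min_{z,v}W^-+\sigma(1+t).
$$
Since $\varphi^\varepsilon$ and $\eta$ are bounded, $z$ may be restricted to a closed ball independent of $(t,x)$. So the extrema are attained, and $\underline u,\overline u$ are continuous.

At $z=0$ we have $|W^\pm-\varphi^\varepsilon|\le A\varepsilon+K\sqrt\varepsilon\le\sigma$. Hence, for every $v$,
$$
\overline u(t,x)-\sigma(2+t)\ \le\ \varphi^\varepsilon(t,x,v)\ \le\ \underline u(t,x)+\sigma(2+t). \tag{6}
$$

**Lemma 2.** *$\underline u$ is a subsolution and $\overline u$ is a supersolution of (HJ).*

*Proof.* We have $|\varphi_0(x+z)-\varphi_0(x)|\le c(z)$ and $\varepsilon|\eta|\le\sigma$. Hence $\underline u(0,\cdot)\le\varphi_0\le\overline u(0,\cdot)$. Lemma 1(a) gives $W^-\ge-\sigma$, so $\overline u\ge0$.

Let $\underline u-\psi$ have a local maximum at $(t,x)$ with $t>0$. Let $(z,v)$ maximize $W^+(t,x,\cdot,\cdot)$, and put $p=\nabla c(z)$. Then $W^+-\sigma t-\psi$ has a local maximum at $(t,x,z,v)$. Its derivatives in $t$, $x$ and $z$ vanish:
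$$
\partial_t\varphi^\varepsilon=\partial_t\psi+\sigma,\qquad
\nabla_x\varphi^\varepsilon=\nabla\psi,\qquad
\nabla_x\varphi^\varepsilon-p=\varepsilon\,D^2c(z)\,\nabla_p\eta(p,v).
$$
Here the derivatives of $\varphi^\varepsilon$ are taken at $(t,x+z,v)$. By (5), the last identity gives $|\nabla_x\varphi^\varepsilon-p|\le AK\sqrt\varepsilon$. Moreover, $v$ maximizes $\theta=\varphi^\varepsilon(t,x+z,\cdot)-\varepsilon\eta(p,\cdot)$. Lemma 1(b) yields
$$
\partial_t\psi+H(\nabla\psi)+r\le-\sigma+\delta+2bAK\sqrt\varepsilon+re^{-\theta(v)/\varepsilon}.
$$
If $r=0$, the right side is nonpositive. If $r>0$, we may assume $\underline u(t,x)>0$. Then
$$
\theta(v)=\underline u(t,x)+\sigma(1+t)+c(z)\ge\sqrt\varepsilon,
$$
so $e^{-\theta(v)/\varepsilon}\le e^{-1/\sqrt\varepsilon}\le\sqrt\varepsilon$. The right side is again nonpositive.

Now let $\overline u-\psi$ have a local minimum at $(t,x)$ with $t>0$. Let $(z,v)$ minimize $W^-(t,x,\cdot,\cdot)$, and put $p=-\nabla c(z)$. In the same way,
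$$
\partial_t\varphi^\varepsilon=\partial_t\psi-\sigma,\qquad\nabla_x\varphi^\varepsilon=\nabla\psi,\qquad|\nabla_x\varphi^\varepsilon-p|\le AK\sqrt\varepsilon,
$$
and $v$ minimizes $\theta$. Since $re^{-\theta/\varepsilon}\ge0$, Lemma 1(b) yields
$$
\partial_t\psi+H(\nabla\psi)+r\ge\sigma-\delta-2bAK\sqrt\varepsilon\ge0. \qquad∎
$$

### Step 4. Conclusion

Let $\delta=\delta(\varepsilon)$ tend to $0$ so slowly that $\sigma=\sigma_\varepsilon\to0$. Write $\underline u_\varepsilon,\overline u_\varepsilon$ for the functions of Step 3. By Lemma 2 and comparison, $\underline u_\varepsilon\le\overline u_{\varepsilon'}$ for all $\varepsilon,\varepsilon'$. With (6), this gives
$$
\varphi^\varepsilon(t,x,v)-\varphi^{\varepsilon'}(t,x,v')\le(\sigma_\varepsilon+\sigma_{\varepsilon'})(2+t)
\qquad\text{for all }\varepsilon,\varepsilon',v,v'. \tag{7}
$$
Thus $(\varphi^\varepsilon)$ is uniformly Cauchy on $[0,T]\times\mathbb R^n\times V$. Its limit $\varphi^0$ is continuous and independent of $v$, and
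$$
|\varphi^\varepsilon-\varphi^0|\le\sigma_\varepsilon(2+t).
$$

By (6) and $\underline u_\varepsilon\le\overline u_\varepsilon$, both $\underline u_\varepsilon$ and $\overline u_\varepsilon$ are within $\sigma_\varepsilon(2+t)$ of $\varphi^\varepsilon$. So both converge to $\varphi^0$ locally uniformly. By stability, $\varphi^0$ is a viscosity solution of (HJ). By comparison, it is the only one.

In the second part of the theorem, $\delta=0$ and $A$ is fixed, so $\sigma_\varepsilon$ is a constant multiple of $\sqrt\varepsilon$. The theorem is proved. ∎

## 4. A by-product: kernel operators need no spectral hypothesis

This section is not part of the proof. Hypothesis (H4) can fail even for the BGK operator [6, 3], and the extension of [3] to more general collision operators was left open there. The following proposition gives that extension for continuous positive kernels and $v$-independent initial data. The device of flattening the potential near its maximum is standard for nonlocal operators; compare [9].

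**Proposition.** *Let $V$ be the closure of a bounded open set, and let $k$ be continuous and positive on $V\times V$. Let $Pf(v)=\int_Vk(v,v')f(v')\,dv'$ and $\Sigma(v)=\int_Vk(v',v)\,dv'$. Then (H1) and (H4′) hold.*

*Proof.* (H1) is clear. The function $M=PM/\Sigma$ is continuous and positive. Fix $p$ and write $\mathcal LQ+(v\cdot p)Q=JQ+aQ$, where $J$ has kernel $k(v,v')+rM(v)$ and $a=v\cdot p-\Sigma-r$. For $\delta>0$, put $m=\max a-\delta$ and $a_\delta=\min(a,m)$. The set $E=\{a\ge m\}$ has positive measure.

By the Krein–Rutman theorem [13], a compact operator on $C(V)$ that sends nonzero nonnegative functions to positive ones has a positive eigenfunction with a positive eigenvalue. Apply this to $(\lambda-a_\delta)^{-1}J$ for $\lambda>m$. We get $s(\lambda)>0$ and a continuous $F_\lambda>0$ with
$$
JF_\lambda=s(\lambda)(\lambda-a_\delta)F_\lambda,\qquad \int_VF_\lambda=1 .
$$
Evaluating at a maximum of $F_\lambda/F_{\lambda'}$ gives $s(\lambda)/s(\lambda')\le\max_V\frac{\lambda'-a_\delta}{\lambda-a_\delta}$, so $s$ is continuous. Integrating over $E$, and evaluating at a maximum of $F_\lambda$, give respectively the two bounds
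$$
|E|\min k\le s(\lambda)(\lambda-m)\le\|J\| .
$$
Hence $s(\lambda_\delta)=1$ for some $\lambda_\delta>m$. The function $Q=F_{\lambda_\delta}$ satisfies $|\mathcal LQ+(v\cdot p-\lambda_\delta)Q|\le\delta Q$. As in Step 1, (3) gives $|\lambda_\delta-\lambda_{\delta'}|\le\delta+\delta'$. So $H(p)=\lim_{\delta\to0}\lambda_\delta$ exists, and $Q$ satisfies (2) with $2\delta$ in place of $\delta$. ∎

## Appendix. Comparison and stability for (HJ)

These facts are classical [10, 12]. They use only (4).

**Comparison.** *If $u$ is a subsolution and $w$ is a supersolution, then $u\le w$.*

Suppose $u>w$ somewhere. Put
$$
d=R-\langle x\rangle-(b+1)t,\qquad D=\{t\ge0,\ d>0\},\qquad \zeta=\beta/d .
$$
Choose $R$ large and then $\beta>0$ small, so that $\mu=\sup_D(u-\zeta-w)>0$. The set $D$ is bounded, and $\zeta\to\infty$ as $d\to0$. So for each $j\ge1$ the function
$$
u(X)-\zeta(X)-w(Y)-\tfrac j2|X-Y|^2
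$$
attains its maximum over $D\times\overline D$ at some $(X_j,Y_j)$, and this maximum is at least $\mu$.

It follows that $\zeta(X_j)$ and $j|X_j-Y_j|^2$ are bounded. Along a subsequence, $X_j$ and $Y_j$ converge to a common point of $D$ at which $u-w\ge\mu$, and hence $t>0$. So $X_j$ and $Y_j$ are interior points for large $j$. If $r>0$, we also have $u(X_j)>w(Y_j)\ge0$. With $(\tau,p)=j(X_j-Y_j)$, the two viscosity inequalities read
$$
\tau+\partial_t\zeta(X_j)+H\big(p+\nabla\zeta(X_j)\big)+r\ \le\ 0\ \le\ \tau+H(p)+r .
$$
By (4), $\partial_t\zeta\le b|\nabla\zeta|$ at $X_j$. This is false, because $\partial_t\zeta=(b+1)\beta/d^2$ and $|\nabla\zeta|\le\beta/d^2$. ∎

**Stability.** *A locally uniform limit $u$ of subsolutions (supersolutions) $u_j$ is a subsolution (supersolution).*

Let $u-\psi$ have a local maximum at a point $X$ with $t>0$. Adding $|\cdot-X|^2$ to $\psi$ makes the maximum strict without changing the derivatives at $X$. Then $u_j-\psi$ has local maxima at points $X_j\to X$, and $u_j(X_j)\to u(X)$. Pass to the limit in the inequality at $X_j$. Minima are treated in the same way. The initial inequalities and the constraint $u\ge0$ pass to the limit directly. ∎
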